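\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\bf
Short proofs for self-similar solutions to degenerate compressible Navier-Stokes equations
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
We give a short proof, under weaker hypotheses, of the theorem of Germain, Iwabuchi and L\'eger that excludes small shrinkers when the viscosity is a power of the density. The energy equation is integrated twice and a single function is examined at its maximum. We also obtain their two families of cavitating expanders from one ODE argument.
\end{minipage}
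\end{center}

\tableofcontents

\section{Introduction}

\subsection{The equations}
The density $\rho\ge0$, velocity $u$ and temperature $\theta\ge0$ of a viscous, heat conducting ideal gas in $\mathbb R^d$, $d\ge3$, obey
\[
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla(R\rho\theta)=\dv\mathbb S,\\
\partial_t(\rho\mathcal E)+\dv\big(\rho(\mathcal E+R\theta)u\big)-\kappa\Delta\theta=\dv(\mathbb Su).
\end{cases}
\]
Here $\mathcal E=\frac12|u|^2+C_V\theta$ and
$\mathbb S=\rho^\alpha\big(\lambda_0\dv u\,\mathrm{Id}+\mu_0(\nabla u+\nabla u^T)\big)$.
The constants $C_V,\kappa,R,\mu_0$ are positive, and
\[
\beta:=2\mu_0+d\lambda_0\ge0,\qquad \nu:=2\mu_0+\lambda_0>0 .
\]
A radial self-similar solution has the form
\[
\rho=P(r),\qquad u=\frac{U(r)}{\sqrt s}\frac{x}{|x|},\qquad \theta=\frac{\Theta(r)}{s},\qquad r=\frac{|x|}{\sqrt s}.
\]
It is a \emph{shrinker} if $s=T-t$ and an \emph{expander} if $s=t$. For a function of $r$, write $\dv f=r^{1-d}(r^{d-1}f)'$, and set
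\[
E=\tfrac12U^2+C_V\Theta,\qquad w=\frac Ur,\qquad \tau=P^\alpha(\nu rw'+\beta w).
\]
Thus $\tau$ is the radial viscous stress. With the upper sign for shrinkers and the lower sign for expanders, the profiles solve
\begin{gather}
\pm\tfrac r2P'+\dv(PU)=0,\label{mass}\\
\pm\tfrac12(rPU)'+\dv(PU^2)+(RP\Theta)'=\nu P^\alpha(\dv U)'+(P^\alpha)'(\nu rw'+\beta w),\label{mom}\\
\pm\tfrac1{2r}(r^2PE)'+\dv\big(PU(E+R\Theta)-\kappa\Theta'-\tau U\big)=0.\label{energy}
\end{gather}
These are the systems (2.1) and (3.1) of \cite{GIL}, with the viscous terms collected. Solutions are classical for $r>0$: $P\in C^1(0,\infty)$ and $U,\Theta\in C^2(0,\infty)$.

\subsection{Background}
\subsubsection{Weak solutions}
For weak solutions with vacuum we refer to Lions \cite{Lions} and Feireisl \cite{F}, and to Vasseur and Yu \cite{VY} for barotropic flows with degenerate viscosity. None of this theory is needed below.

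\subsubsection{Self-similar solutions}
For incompressible fluids, Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{NRS} and Tsai \cite{T} ruled out shrinkers by a maximum principle for the head pressure. For the present system with constant viscosity, Germain and Iwabuchi \cite{GI} constructed expanders. Germain, Iwabuchi and L\'eger \cite{GIL0} then excluded shrinkers that are small or have finite energy.

The degenerate case is the subject of \cite{GIL}. There, shrinkers are excluded by an energy estimate whose weight is the exponential of a variable $2\times2$ matrix. This requires diagonalizing the matrix, bounding its eigenvectors, and applying Hardy's inequality. Expanders are obtained from two integro-differential formulations, one for $\alpha<1$ and one for $\alpha=1$, each with its own contraction argument. We know of no other proofs of these results.

\subsection{Results}
Section \ref{fwd} deals with expanders and Section \ref{bwd} with shrinkers. The two sections are independent. In abridged form, the existence result reads as follows.

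\begin{thm}
Suppose that $0<\alpha<1$ and $\beta=0$, or that $\alpha=1$, $\beta>0$ and $R\Theta_0=\beta A$. If the quantity \eqref{eps} is small, there is an expander with
\[
P(0)=0,\quad P(\delta)=P_\delta,\quad U(0)=0,\quad U'(0)=A,\quad \Theta(0)=\Theta_0,\quad \Theta'(0)=0.
\]
\end{thm}

For $\alpha=1$ this is \cite[Theorem 2.4]{GIL}. For $\alpha<1$ it is a corrected form of \cite[Theorem 2.1]{GIL}. It covers every choice of parameters treated by the proof given there, but not every choice allowed by the printed statement, which is false as it stands (Remark \ref{correction}).

Our main result is the non-existence theorem.

\begin{thm}
Let $0\le\alpha\le1$. If a shrinker has $P\not\equiv0$, if $P$ and $(1+r^2)\Theta$ are bounded by $N$, and if $|U|\le\eta r\Theta$ with $\eta=\eta(N)$ small, then $U\equiv\Theta\equiv0$ and $P$ is constant.
\end{thm}

This contains \cite[Theorem 3.1]{GIL} in full and removes several of its hypotheses (Remark \ref{compare}). The proof uses only one-variable calculus, and does not involve the momentum equation. Up to a constant and a small error, $\kappa\Theta$ equals a multiple $J$ of $r^{2-d}$ times the energy inside the ball of radius $r$. At a maximum of $J$, the specific energy $E$ must therefore be nearly maximal. But the equation $J'=0$ forces $E$ to be at most about $\frac{d-2}{d}$ times its maximum.

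Some ingredients come from earlier work. The conservative form \eqref{mean0} of the mass equation and the use of the total energy against shrinkers appear in the finite energy theorem of \cite{GIL0}. Arguing at a maximum is in the spirit of \cite{NRS,T}. In Section \ref{fwd}, the quantities $F$ and $G$ are variants of the once integrated equations of \cite{GI,GIL}. The decay rates, the relation $R\Theta_0=\beta A$ and the use of a continuity argument are also taken from those papers. The only external result we invoke, beyond basic ODE theory, is the unstable manifold theorem, and only for expanders.

\section{Existence of expanders}\label{fwd}

We treat two cases at once:
\[
\text{(I)}\quad 0<\alpha<1,\ \ \beta=0;\qquad\qquad
\text{(II)}\quad \alpha=1,\ \ \beta>0,\ \ R\Theta_0=\beta A .
\]
Given $A,\Theta_0>0$ and $\delta,P_\delta\in(0,1)$, put $Q=P_\delta^{1-\alpha}$ and
\begin{equation}\label{eps}
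\varepsilon=\delta+P_\delta+A\log\frac1{Q\delta^2}+\frac{A^2P_\delta^{2\alpha-1}}{\Theta_0}+\frac{Q\Theta_0}{A},
\end{equation}
with the last term omitted in case (II). In that case, $\varepsilon$ is small exactly when $\delta+P_\delta+A\log\delta^{-1}$ is small. Put also
\[
\gamma=\frac{2dA}{1-2A},\qquad P_*(r)=P_\delta\min(1,r/\delta)^\gamma,\qquad B=P_\delta\Theta_0+P_\delta^\alpha A^2 .
\]
Let $\sigma=(1-\alpha)\gamma$ in case (I), and $\sigma=2$ in case (II). Constants in $\lesssim$, $\simeq$ and $O(\varepsilon)$ depend only on $d$, $\alpha$ and the physical constants. Those in $O(r^a)$ may also depend on $A,\Theta_0,\delta,P_\delta$.

\begin{thm}\label{exp}
If $\varepsilon$ is small enough, then \eqref{mass}--\eqref{energy}, with the lower sign, has a solution with $P\in C^\gamma([0,\infty))$, $U,\Theta\in C^1([0,\infty))$ and $P(\delta)=P_\delta$, such that for all $r>0$
\begin{equation}\label{bounds}
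\begin{gathered}
P\simeq P_*,\qquad \frac{|U|}{r}+|U'|\lesssim\frac{A}{1+Qr^2},\\
0<\Theta\lesssim\frac{\Theta_0}{1+P_\delta r^2},\qquad |\Theta'|\lesssim\frac{Br}{1+P_\delta r^2}.
\end{gathered}
\end{equation}
As $r\to0$, for a constant $k_0=1+O(\varepsilon)$,
\[
P=k_0P_*\big(1+O(r^\sigma)\big),\qquad U=Ar+O(r^{1+\sigma}),\qquad\Theta=\Theta_0+O(r^2).
\]
As $r\to\infty$, for positive constants $P_\infty,U_\infty,\Theta_\infty$,
\[
P=P_\infty+O(r^{-2}),\qquad U=\frac{U_\infty}{r}+O(r^{-3}),\qquad \Theta=\frac{\Theta_\infty}{r^2}+O(r^{-4}).
\]
\end{thm}

\subsection{First order formulation}
A dot denotes $r\frac{d}{dr}$. Set
\begin{gather*}
z=\dot w,\qquad y=\dot\Theta,\qquad h=\tfrac12-w,\qquad D=\dv U=dw+z,\qquad p=D/h,\\
q=P^{1-\alpha},\qquad S=Rq\Theta-\beta w,\qquad \Gamma=\nu z^2+2\beta wz+d\beta w^2 .
\end{gather*}
Simplify \eqref{mom} by means of \eqref{mass}, and subtract $U$ times \eqref{mom} from \eqref{energy}. This gives
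\begin{gather*}
-\tfrac12PU-rhPU'+(RP\Theta)'=\nu P^\alpha D'+(P^\alpha)'(\nu z+\beta w),\\
-C_VP(\Theta+rh\Theta')+RP\Theta D-\kappa\dv\Theta'=P^\alpha\Gamma .
\end{gather*}
In both cases $\alpha\beta=\beta$. So, as long as $P,h>0$, the system is equivalent to $\dot P=pP$ together with
\begin{align}
\nu\dot z+(\nu d+\alpha\nu p+qr^2h)z&=pS+Rqy-qr^2w(1-w),\label{z}\\
\kappa\dot y+\big(\kappa(d-2)+C_VPr^2h\big)y&=-r^2P\Theta(C_V-RD)-r^2P^\alpha\Gamma.\label{y}
\end{align}
Define $F$ and $G$ by
\begin{equation}\label{FG}
\nu\dot w+(\nu d+qr^2h)w=F+Rq\Theta,\qquad
\kappa\dot\Theta+\big(\kappa(d-2)+C_VPr^2h\big)\Theta=G.
\end{equation}
Differentiating, and using \eqref{z}, \eqref{y} and $ph=D$, we find
\begin{equation}\label{dFG}
\begin{aligned}
\dot F&=qr^2w\big((1-\alpha)D-w-z\big)+\alpha p(S-\nu z),\\
\dot G&=r^2P\Theta\big(RD+(d-2)C_Vw\big)-r^2P^\alpha\Gamma .
\end{aligned}
\end{equation}
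We will show that $F$ and $G$ stay close to their values at the origin. In both cases these are
\[
F_0=(\nu d-\beta)A=2(d-1)\mu_0A,\qquad G_0=(d-2)\kappa\Theta_0.
\]

\subsection{Local existence}
We use the unstable manifold theorem in the following form \cite{K}. Through an equilibrium of a smooth vector field, hyperbolic or not, there passes a locally invariant $C^1$ manifold whose tangent space at the equilibrium is the sum of the generalized eigenspaces of the eigenvalues with positive real part.

Write $X=(w,z,\Theta,y)$ and $X_0=(A,0,\Theta_0,0)$.

\begin{lem}\label{local}
For all small $r_0<\delta$ and all $k\in[\frac12,2]$ there is a solution on $(0,r_0]$ with $P(r_0)=kP_*(r_0)$ and $X=X_0+O(r^\sigma)$. The value $X(r_0)$ is continuous in $k$. As $r_0\to0$, we have $(X,F,G,P/P_*)\to(X_0,F_0,G_0,k)$, uniformly in $r\le r_0$ and in $k$.
\end{lem}

\begin{proof}
Let $\xi=(r^2,r^2P^\alpha,q)$, dropping the entry $q\equiv1$ in case (II). Then
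\[
\dot\xi=\operatorname{diag}\big(2,\ 2+\alpha p,\ (1-\alpha)p\big)\,\xi .
\]
Since $r^2P=(r^2P^\alpha)q$, the pair $(X,\xi)$ solves a smooth autonomous system in the variable $\log r$. The point $(X_0,0)$, where $S=0$ and $p=\gamma$, is an equilibrium.

The linearization there is block triangular. The $\xi$ block has positive eigenvalues. The $X$ block has eigenvalues $0$, $2-d$ and the roots of $\nu\zeta^2+\nu(d+\alpha\gamma)\zeta+\beta\gamma$, and none of these has positive real part. The unstable manifold is therefore locally a $C^1$ graph $X=\Phi(\xi)$ with $\Phi(0)=X_0$. We shrink it so that $p\ge\gamma/2$ on it.

Start on this graph at the point $\xi(r_0)$ determined by $r_0$ and $P(r_0)=kP_*(r_0)$. This point tends to $0$ with $r_0$. Recover $P$ from $\dot P=pP$. For $r\le r_0$ the orbit stays on the graph, and for some $c,C>0$ independent of $r_0$ and $k$,
\[
|X-X_0|+|p-\gamma|\le C|\xi(r)|\le C|\xi(r_0)|(r/r_0)^c .
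\]
Integrating $p-\gamma$ against $dr/r$ shows that $P/P_*\to k$ uniformly. It follows that $|\xi|=O(r^\sigma)$. Finally, $F$ and $G$ are continuous functions of $(X,\xi)$.
\end{proof}

\subsection{Global existence}
Suppose that $f$ is bounded near $0$ and that $\dot f+mf=g$, with $m\ge c(1+\ell r^2)$, $c>0$ and $\ell\ge0$. Then
\begin{equation}\label{lin}
|f(r)|\le\frac{C(c)}{1+\ell r^2}\sup_{(0,r)}|g|,\qquad\text{and $f>0$ if $g>0$.}
\end{equation}
Indeed, $f(r)=\int_0^1\exp\big(-\int_{vr}^rm\frac{dt}t\big)\,g(vr)\frac{dv}v$, and the exponential is at most $v^ce^{-c\ell r^2(1-v)/2}$.

\begin{lem}\label{boot}
Let $\varepsilon$ be small. Suppose that a solution from Lemma \ref{local} extends to $(0,\bar r)$ and satisfies there
\begin{equation}\label{H}
|w|\le\tfrac14,\qquad F/F_0,\ G/G_0\in[\tfrac12,2],\qquad P/P_*\in[\tfrac14,4].
\end{equation}
Then \eqref{bounds} holds on $(0,\bar r)$, and the total variations of $F/F_0$, $G/G_0$ and $\log(P/P_*)$ on this interval are $O(\varepsilon)$.
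\end{lem}

\begin{proof}
By \eqref{eps}, we have $A\le\varepsilon$, $Q\Theta_0\lesssim A$, $B\lesssim A$ and $P_\delta^\alpha A^2/Q\le\varepsilon\Theta_0$. By \eqref{H}, we have $1+qr^2h\simeq1+Qr^2$ and $1+Pr^2h\simeq1+P_\delta r^2$.

\smallskip\noindent\underline{Decay.}
Apply \eqref{lin} to the second equation in \eqref{FG}, and then to the first:
\[
0<\Theta\lesssim\frac{\Theta_0}{1+P_\delta r^2},\qquad 0<w\lesssim\frac{A}{1+Qr^2}.
\]
The same two equations now give $|y|\lesssim\Theta_0$ and $|z|\lesssim A$. Hence $|p|+|S|\lesssim A$, and the right-hand side of \eqref{z} is $\lesssim A$ in absolute value. This yields the first bound below. The right-hand side of \eqref{y} is then $\lesssim\min(Br^2,\Theta_0)$ in absolute value, which yields the second:
\begin{equation}\label{zy}
|z|\lesssim\frac{A}{1+Qr^2},\qquad |y|\lesssim\frac{\min(Br^2,\Theta_0)}{1+P_\delta r^2}.
\end{equation}
Since $U'=w+z$, this proves \eqref{bounds}.

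\smallskip\noindent\underline{The region $r\le\delta$.}
Here $r^2\le\varepsilon(r/\delta)^\sigma$. We claim that
\begin{equation}\label{near}
|S|+|z|+|w-A|\lesssim\varepsilon A(r/\delta)^\sigma .
\end{equation}
By \eqref{z}, \eqref{lin} and \eqref{zy},
\[
|z(r)|\lesssim Ar^2+A\sup_{(0,r)}|S|,\qquad\text{while}\qquad |w(r)-A|\le\int_0^r|z|\,\frac{ds}s .
\]
In case (I), $|S|\lesssim Q\Theta_0(r/\delta)^\sigma\le\varepsilon A(r/\delta)^\sigma$ and $\sigma\simeq A$, so \eqref{near} follows. In case (II), let $Z$ be the supremum of $|z|/r^2$ over the region, which is finite by Lemma \ref{local}. Since $S=R(\Theta-\Theta_0)-\beta(w-A)$, we have $|S|\lesssim(A+Z)r^2$. Thus $Z\lesssim A+AZ$, so $Z\lesssim A$, and \eqref{near} follows again.

\smallskip\noindent\underline{Total variations.}
Let $\omega=\varepsilon A(r/\delta)^\sigma$ for $r\le\delta$, and $\omega=A/(1+Qr^2)$ for $r>\delta$. Then
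\[
\int_0^\infty\omega\,\frac{dr}r=\frac{\varepsilon A}{\sigma}+\frac A2\log\Big(1+\frac1{Q\delta^2}\Big)\lesssim\varepsilon .
\]
Inserting the preceding bounds in $p=D/h$ and in \eqref{dFG} gives
\begin{equation}\label{var}
\Big|p-\frac{\dot P_*}{P_*}\Big|\lesssim\omega,\qquad |\dot F|\lesssim A\omega,\qquad
|\dot G|\lesssim\Theta_0\,\omega+\frac{P_\delta^\alpha A^2r^2}{(1+Qr^2)^2}.
\end{equation}
The integral of the last term against $dr/r$ is $P_\delta^\alpha A^2/(2Q)\le\varepsilon\Theta_0$. This completes the proof.
\end{proof}

Fix $r_0$ so small that \eqref{H} holds strictly on $(0,r_0]$ for every $k$. As long as \eqref{H} holds, Lemma \ref{boot} improves it to
\[
|w|\lesssim\varepsilon,\qquad F/F_0,\ G/G_0=1+O(\varepsilon),\qquad P/P_*=k\big(1+O(\varepsilon)\big),
\]
and keeps $X$ bounded. By continuation, the solution is global and satisfies \eqref{bounds}. The value $P(\delta)$ is continuous in $k$. It is below $P_\delta$ for $k=\frac12$ and above $P_\delta$ for $k=2$. We choose $k$ so that $P(\delta)=P_\delta$.

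\subsection{Asymptotic behavior}
At the origin, $w-A$, $z$ and $p-\gamma$ are $O(r^\sigma)$, and $y=O(r^2)$. This gives the stated expansions and $U,\Theta\in C^1([0,\infty))$. We have $k_0=1+O(\varepsilon)$ by Lemma \ref{boot}. Also $|P'|=|p|P/r=O(r^{\gamma-1})$, so $P\in C^\gamma$.

At infinity, \eqref{var} shows that $P,F,G$ converge at the rate $O(r^{-2})$ to limits $P_\infty,F_\infty,G_\infty$. These are positive by \eqref{H}. Since $w,z,\Theta,y$ are $O(r^{-2})$, the equations \eqref{FG} reduce to
\[
\tfrac12P_\infty^{1-\alpha}\,rU=F_\infty+O(r^{-2}),\qquad \tfrac12C_VP_\infty\,r^2\Theta=G_\infty+O(r^{-2}).
\]
Theorem \ref{exp} is proved.\qed

\begin{rem}\label{correction}
We compare case (I) with \cite[Theorem 2.1]{GIL}, reading $\lambda_0=-2\mu_0/d$ there in place of $\lambda_0>0$. The printed hypothesis does not control the third term of \eqref{eps}, nor the fourth when $\alpha<\frac12$. Both are small under the conditions imposed in Section 2.1.3 of that paper, which include
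\[
A\ll M_1\ll M_1',\qquad M_1'\log\frac1{Q\delta^2}\le1,\qquad M_1M_1'\ll Q\Theta_0,\qquad \Theta_0\ll1 .
\]
When $\Theta_0\le1$ we have $B\lesssim\sqrt{P_\delta}$, so \eqref{bounds} implies the global bounds stated there.

Some additional hypothesis is unavoidable. For $\beta=0$, equation \eqref{z} and $\dot P=pP$ give
\[
r\frac{d}{dr}\Big(r^dP^\alpha(\nu z-2Rq\Theta w)\Big)=r^dP\Big(2Rhy-r^2\big(w(1-w)+hz\big)\Big).
\]
Any solution obeying the global bounds of \cite{GIL}, with constants independent of $\delta$, therefore satisfies
\[
|\nu z-2Rq\Theta w|\lesssim qr^2 .
\]
Fix $A,\Theta_0,P_\delta$. Then $z\ge-Cr^2$ as long as $w\ge0$. Hence $w\ge A/2$ and $p\ge dA/2$ on an interval $(0,r_1)$ independent of $\delta$, and $P(r_1)\ge P_\delta(r_1/\delta)^{dA/2}$. This contradicts $P(r_1)\simeq P_\delta$ as $\delta\to0$, a limit that the printed hypothesis allows.

The same relation shows that $z$, $w-A$ and $p-\gamma$ are positive and of exact order $r^\sigma$ at the origin. So the relative error $O(r^\sigma)$ in our expansion of $P$ is sharp, and the smaller error printed in \cite{GIL} cannot hold.
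\end{rem}

\section{Non-existence of shrinkers}\label{bwd}

We now take the upper sign in \eqref{mass} and \eqref{energy}.

\begin{thm}\label{main}
Let $d\ge3$, $0\le\alpha\le1$ and $N\ge1$. There is $\eta>0$, depending only on $N$, $d$, $\alpha$ and the physical constants, with the following property. If $(P,U,\Theta)$ solves \eqref{mass} and \eqref{energy} on $(0,\infty)$, with $P\not\equiv0$ and
\begin{equation}\label{hyp}
0\le P\le N,\qquad 0\le\Theta\le\frac N{1+r^2},\qquad |U|\le\eta r\Theta,
\end{equation}
then $U\equiv\Theta\equiv0$ and $P$ is constant.
\end{thm}

\begin{rem}\label{compare}
In \cite[Theorem 3.1]{GIL}, one has $0<\alpha<1$, the density is bounded below away from the origin, and
\[
\sup_{r>0}\Big(\langle r\rangle^2\Theta+P^{1-\alpha}+\Big|\frac U{r\Theta}\Big|\Big)
\]
is small. This gives $P\not\equiv0$ and \eqref{hyp} with $N=1$, so that theorem follows from ours. Its remaining hypotheses are not needed. They are the restriction $C_V\le\kappa/\nu$, the smallness of $U'/(r\Theta')$, and the quantitative cavitation conditions on $P$. In particular, our threshold does not depend on the constants in those conditions.
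\end{rem}

In the proof, implicit constants may depend on $N$ but not on $\eta$. We take $\eta N\le\frac14$, so that $|w|\le\eta N\le\frac14$, and we put $M=\sup\Theta$.

\subsection{Set-up}
Equation \eqref{mass} can be written
\begin{equation}\label{mean0}
\big(r^d(1+2w)P\big)'=d\,r^{d-1}P .
\end{equation}
Since $P$ is bounded, we may integrate from $0$. The mean density $\bar P$ in the ball of radius $r$ thus satisfies
\begin{equation}\label{mean}
\bar P:=\frac d{r^d}\int_0^rs^{d-1}P\,ds=(1+2w)P,\qquad r\bar P'=d(P-\bar P)=-\frac{2dw}{1+2w}\,\bar P .
\end{equation}
The last equation is linear and $P\not\equiv0$, so $P>0$ on $(0,\infty)$. Define
\[
J(r)=\frac1{2r^{d-2}}\int_0^rs^{d-1}PE\,ds .
\]
Then $J\ge0$, $J(0^+)=0$, and
\begin{equation}\label{J}
J'=\frac r2\Big(PE-\frac{d-2}{r^d}\int_0^rs^{d-1}PE\,ds\Big),\qquad
\dv J'=PE+\frac r2(PE)' .
\end{equation}
The last expression is the first term of \eqref{energy}.

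\subsection{Integration of the energy equation}

\begin{lem}\label{key}
There is $c_0\in\mathbb R$ such that $|\kappa\Theta-J-c_0|\le C\eta M$ on $(0,\infty)$, where $C$ depends only on $N$, $d$, $\alpha$ and the physical constants.
\end{lem}

\begin{proof}
By \eqref{J}, one integration of \eqref{energy} gives, for some $c_1\in\mathbb R$,
\begin{equation}\label{once}
\kappa\Theta'-J'+\tau U=PU(E+R\Theta)+c_1r^{1-d}.
\end{equation}
The viscous term $\tau U=\nu P^\alpha r^2ww'+\beta P^\alpha U^2/r$ is a derivative, up to an error of size $U^2/r$. To see this, let
\[
K=r^2\bar P^\alpha\int_0^w\frac{v\,dv}{(1+2v)^\alpha}.
\]
Then $0\le K\lesssim U^2$, and \eqref{mean} gives
\[
K'=P^\alpha r^2ww'+\Big(2-\frac{2\alpha dw}{1+2w}\Big)\frac Kr .
\]
Hence $|\tau U-\nu K'|\lesssim U^2/r$.

By \eqref{hyp}, we have $U^2\le\eta^2N\Theta$, $E\lesssim\Theta$ and $U^2/r\le\eta^2r\Theta^2$. So \eqref{once} yields
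\[
\big|(\kappa\Theta-J+\nu K)'-c_1r^{1-d}\big|\lesssim\eta\,r\Theta^2 .
\]
If $M=0$ the lemma is trivial. Otherwise
\[
\int_0^\infty r\Theta^2\,dr\le\int_0^\infty r\min\Big(M,\frac N{r^2}\Big)^2dr=NM .
\]
Since $\kappa\Theta-J+\nu K$ is bounded near $0$, we must have $c_1=0$. The oscillation of this function on $(0,\infty)$ is then $\lesssim\eta M$. As $K\lesssim\eta^2M$, the lemma follows.
\end{proof}

\subsection{The maximum argument}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M>0$, and take $2C\eta<\kappa$. By Lemma \ref{key}, $J$ is bounded. Since $\Theta\to0$ at infinity, the lemma also gives
\[
\sup J\ \ge\ \kappa M-c_0-C\eta M\ >\ -c_0+C\eta M\ \ge\ \limsup_{r\to\infty}J\ \ge\ 0=J(0^+).
\]
Thus $J$ attains its maximum at some $r_*\in(0,\infty)$. At that point,
\[
\kappa\Theta(r_*)\ge J(r_*)+c_0-C\eta M\ge(\kappa-2C\eta)M .
\]
On the other hand, $J'(r_*)=0$. By \eqref{J} and \eqref{mean}, at $r=r_*$,
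\[
PE=\frac{d-2}{r^d}\int_0^rs^{d-1}PE\,ds\le\frac{d-2}d\,(1+2w)P\,\sup E .
\]
Divide by $P(r_*)M>0$, and use $C_V\Theta\le E\le(C_V+\eta^2N)M$. We obtain
\[
C_V\Big(1-\frac{2C\eta}\kappa\Big)\le\frac{d-2}d\,(1+2\eta N)(C_V+\eta^2N),
\]
which is false for small $\eta$. Hence $\Theta\equiv0$. Then $U\equiv0$ by \eqref{hyp}, and $P$ is constant by \eqref{mass}.
\end{proof}

\end{document}
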